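\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}

\title{Estimating the smoothness of a Gaussian random field from arbitrarily spaced data via quadratic variations and maximum likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smoothness $\nu$ of a Gaussian random field is estimated from observations at any $n$ distinct sites in a bounded subset of $\R^d$. Nothing is assumed about the arrangement of the sites. It is shown that:

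(i) if the covariance function is a principal irregular term plus an unknown remainder with $\tau$ more orders of smoothness, a ratio of nearest-neighbour quadratic variations converges at the rate $n^{-\min(1/2,\tau/d)}$, which is minimax for well-separated sites,

(ii) in the Mat\'ern model with unknown scale and range, the maximum likelihood estimator of $\nu$ is $\sqrt n$-consistent, uniformly over all designs,

(iii) if $d\le3$ or the range is known, this estimator is asymptotically normal and efficient as soon as the smallest distance between sites is $e^{-o(\sqrt n)}$.
\end{abstract}

\noindent\emph{MSC:} Primary 62M30; secondary 62M40, 62F12.\\
\emph{Keywords:} Gaussian random field, fixed-domain asymptotics, higher-order quadratic variation, Mat\'ern covariance, maximum likelihood, smoothness estimation.

\section{Introduction}

Let $X$ be a Gaussian random field on $\R^d$ with constant mean. A standard model for its covariance function (cf.\ \cite{loh,stein}) is
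\begin{equation}\label{eq:model}
K(x,y)=\sum_{j=0}^{\lfloor\nu\rfloor}\beta_j\|x-y\|^{2j}+\beta^*G_\nu(\|x-y\|)+r(x-y),
\end{equation}
where:
\begin{itemize}
\item[(i)] $\nu>0$, $\beta^*\ne0$, and $G_\nu(s)$ equals $s^{2\nu}$ for noninteger $\nu$ and $s^{2\nu}\log s$ for integer $\nu$,
\item[(ii)] $r(x)=O(\|x\|^{2\nu+\tau_0})$ as $x\to0$, for some $\tau_0>0$.
\end{itemize}
The problem studied here is to estimate the smoothness $\nu$ from the values of one realization at $n$ distinct sites in a bounded set $D$. The sites may form clusters, lie on a curve or a fractal, or accumulate at a single point.

For gridded data, increment-based estimators are studied in \cite{cw,il,kw}. Loh \cite{loh} constructs higher-order quadratic variations for smooth deformations of a regular grid on a line, on a planar curve and in the plane, with $\nu<2$ in the last two cases. He proves strong consistency of the resulting estimators under (\ref{eq:model}) and a derivative bound on $K$. Loh, Sun and Wen \cite{lsw} obtain consistency and rate bounds for Mat\'ern fields under stratified, randomized and deformed lattice designs, and Loh and Sun \cite{ls} allow a nugget. Castruccio \cite{cas} proves central limit theorems for spectral estimators from continuous or gridded observations.

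For the likelihood, Stein \cite[Section 6.7]{stein} conjectures the limit distribution on the basis of a periodic model, and \cite{cos,petit} treat periodic models on grids. Karvonen \cite{kar} gives asymptotic bounds for the estimated smoothness. Korte-Stapff, Karvonen and Moulines \cite{kkm} prove consistency for Whittle--Mat\'ern fields on closed manifolds under quasi-uniform sampling. They remark that any sequence of sites ought to suffice, but that new techniques would be needed. Simas and Wallin \cite{sw} prove consistency and asymptotic normality of the maximum likelihood estimator on regular Euclidean grids, with the range held fixed. Recent likelihood theory for data with measurement error, a different regime, is described in \cite{cas}. As far as we know, all earlier results on the smoothness rely on some regularity of the design.

This article removes that requirement. Section \ref{sec:qv} defines quadratic variations for an arbitrary set of sites. Theorem \ref{th:qv} gives an exponential error bound for the resulting estimator, for all $d$ and $\nu$, over a class of covariance functions containing those treated in \cite{loh}. Theorem \ref{th:lower} shows that its rate cannot be improved. Section \ref{sec:ml} turns to the Mat\'ern likelihood, maximized over all three parameters. Theorem \ref{th:ml} proves $\sqrt n$-consistency for every design, which confirms the expectation of \cite{kkm} in Euclidean space. Theorem \ref{th:clt} gives the efficient normal limit. The proofs are in the Appendix. The observations are assumed free of noise, and finite-sample performance is not studied by simulation.

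Several ingredients are borrowed. Comparing polynomial-annihilating filters at two scales is the method of \cite{il,kw,loh}. The farthest-point ordering is familiar from \cite{gui,sso}. Lemma \ref{la:freq} is a form of the inverse and direct inequalities of scattered data approximation \cite{nww}, whose use for smoothness estimation goes back to \cite{kar,kkm}. Lemma \ref{la:bessel} uses the cone argument of Stone \cite{stone}. Splicing two power laws to obtain a lower bound is an idea from \cite{grs}, and passing from entropy to likelihood bounds is classical \cite{ih,vw}. The main new observation is that every design carries two families of $\asymp n$ linear functionals at well-separated frequencies. This follows from the doubling property of $\R^d$ alone.

Throughout, $\|\cdot\|$ is the Euclidean norm, and $\|\cdot\|_2$, $\|\cdot\|_F$ are the spectral and Frobenius norms. The letters $c,C,n_0$ denote positive constants that may depend on the fixed quantities $d,\Delta,J,\ell,\tau,B,\gamma,\mathcal A$ introduced below, but never on $n$ or on the sites.

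\section{Higher-order quadratic variations using arbitrary sites in $\R^d$}\label{sec:qv}

Let $D$ have diameter at most $\Delta$, where $\Delta\ge1$. Fix $J=[\nu_-,\nu_+]\subset(0,\infty)$ with $\nu_-<\nu_+$, and an integer $\ell\ge\nu_++d+1$. Let $\cP$ be the space of polynomials on $\R^d$ of degree less than $\ell$, and $N=\dim\cP$. The Mat\'ern covariance function is normalized as
\[
M_\nu(x)=\int_{\R^d}e^{i\omega'x}w(\omega)^{-\nu-d/2}\,d\omega,\qquad w(\omega)=1+\|\omega\|^2 .
\]
For $p>0$, write $\|R\|_{\mathcal C^p}\le B$ if $R=\sum_{j\ge0}R_j$, where $\sup|R_j|\le B2^{-jp}$ and the Fourier transform of $R_j$ is supported in the ball of radius $2^j$. This describes the H\"older--Zygmund space $\mathcal C^p$, which is the usual H\"older space for noninteger $p$; cf.\ \cite[Section 2.5]{tri}.

\begin{condition}\label{co:1}
$X$ is Gaussian with constant mean and
\[
K(x,y)=\sigma^2\{M_\nu(x-y)+R(x,y)\}\qquad\forall x,y\in D,
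\]
where $\sigma>0$, $\nu\in J$, $\tau>0$, and $R:\R^{2d}\to\R$ satisfies $\|R\|_{\mathcal C^{2\nu+\tau}}\le B$.
\end{condition}

None of $\sigma,R,\tau,B$ needs to be known, and $R$ need not be stationary. Condition \ref{co:1} holds with $\tau=2$ for a Mat\'ern covariance of any range, and with $\tau=2\nu$ for $\exp(-c\|x-y\|^{2\nu})$, $\nu<1$. The next lemma shows that it is implied by the covariance hypotheses of the consistency theorems in \cite[Theorems 2, 4 and 6]{loh}.

\begin{lemma}\label{la:class}
Let $K(x,y)=\tilde K(x-y)$ satisfy (\ref{eq:model}) with $\nu\in J$. Let $U$ be an open ball about $0$ containing the closure of $D-D$. Suppose that, for some integer $p>2\nu$, the derivatives of $\tilde K$ of order $p$ are continuous and $O(\|x\|^{2\nu-p})$ on $U\setminus\{0\}$. Then Condition \ref{co:1} holds with $\tau=\min\{2,\tau_0(p-2\nu)/(p+\tau_0)\}$ and some $B$.
\end{lemma}

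Label the sites so that $x_1$ is arbitrary and each $x_k$ is a remaining site farthest from $\{x_1,\dots,x_{k-1}\}$. Let $q_k$ be that distance, and put $q_1=\Delta$. Then $q_k$ is nonincreasing, and $q_n$ is the smallest distance between sites. The first $j$ sites are $q_j$-separated, and every site is within $q_k$ of one of the first $k$. Comparing volumes gives
\begin{equation}\label{eq:doubling}
q_j\le3(k/j)^{1/d}q_k\qquad\forall\,1\le k\le j\le n .
\end{equation}
In particular, $q_j\le3\Delta j^{-1/d}$.

For a signed measure $\mu$ with masses $a_i$ at the points $x_i$, write $\mu(f)=\sum a_if(x_i)$, $\hat\mu(\omega)=\sum a_ie^{i\omega'x_i}$ and
\[
M_\nu(\mu)=\sum_{i,j}a_ia_jM_\nu(x_i-x_j)=\int|\hat\mu|^2w^{-\nu-d/2}\,d\omega .
\]
Call $\mu$ a \emph{filter} if $\mu\ne0$ and $\mu(f)=0$ for all $f\in\cP$. Any $N+1$ distinct points support a filter, by a dimension count.

Let $2N\le k\le n$. For $i\le k$, let $\mu_{k,i}$ be any filter supported on $x_i$ and its $N$ nearest neighbours among $x_1,\dots,x_k$. Let $h_{k,i}$ be the distance from $x_i$ to the $N$th of these neighbours. Let $S_k$ consist of the $\lceil k/2\rceil$ indices with the smallest $h_{k,i}$, ties being broken arbitrarily. The $\ell$th-order quadratic variation based on the first $k$ sites is defined as
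\begin{equation}\label{eq:V}
V_k(\nu^*)=\frac1{|S_k|}\sum_{i\in S_k}\frac{\mu_{k,i}(X)^2}{M_{\nu^*}(\mu_{k,i})},\qquad\nu^*>0 .
\end{equation}
The filters may overlap and may be arbitrarily ill-conditioned. Nevertheless, their correlation matrix is bounded.

\begin{lemma}\label{la:bessel}
For all $\nu\in J$ and all real $b_1,\dots,b_k$,
\[
M_\nu\Bigl(\sum_{i=1}^kb_i\,\mu_{k,i}/M_\nu(\mu_{k,i})^{1/2}\Bigr)\le C\sum_{i=1}^kb_i^2 .
\]
\end{lemma}

Write $\varepsilon_k=k^{-\min(1/2,\tau/d)}$.

\begin{theorem}\label{th:V}
Suppose Condition \ref{co:1} holds. Then, for any sites and $2N\le k\le n$,
\[
P\{|V_k(\nu)/\sigma^2-1|>Ct\varepsilon_k\}\le2e^{-t}\qquad\forall t\ge1 .
\]
\end{theorem}

\subsection{Estimating $\nu$ from arbitrary sites}

Fix $\gamma\in(0,1)$, put $k=\lfloor\gamma n\rfloor$, and let $F_n(\nu^*)=\log\{V_n(\nu^*)/V_k(\nu^*)\}$. Define $\hat\nu$ to be a minimizer of $|F_n|$ over $J$, with $\hat\nu=\nu_-$ if one of the two variations vanishes. Once the filters are found, each evaluation of $F_n$ takes $O(n)$ operations.

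\begin{theorem}\label{th:qv}
There is a constant $\gamma_0>0$, depending only on $d,\Delta,J,\ell$, with the following property. If $\gamma\le\gamma_0$ and Condition \ref{co:1} holds, then for all $n\ge n_0$ and any $n$ distinct sites in $D$,
\[
P\{|\hat\nu-\nu|>Ct\varepsilon_n\}\le4e^{-t}\qquad\forall t\ge1 .
\]
In particular, $\hat\nu-\nu=O(\varepsilon_n\log n)$ almost surely along any sequence of designs.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $\tau,B,c_0>0$. There is a $c>0$ such that, for all large $n$, all designs with $q_n\ge c_0n^{-1/d}$ and all estimators $\tilde\nu$,
\[
\sup P\{|\tilde\nu-\nu|\ge c\varepsilon_n\}\ge1/4 .
\]
The supremum is over the stationary, isotropic fields satisfying Condition \ref{co:1}.
\end{theorem}

Thus, if $D$ has nonempty interior, $\varepsilon_n$ is the minimax rate for the least favourable design. Regular grids are among the least favourable designs.

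\begin{remark}
The choice of $\gamma$ serves only to make $F_n$ increase with slope at least $1$. The slope is bounded below by
\[
\min_{i\in S_n}\{-\partial_\nu\log M_\nu(\mu_{n,i})\}_{\nu=\nu_+}-\max_{i\in S_k}\{-\partial_\nu\log M_\nu(\mu_{k,i})\}_{\nu=\nu_-},
\]
since $\log M_\nu(\mu)$ is convex in $\nu$. This bound can be computed from the sites.
\end{remark}

\begin{remark}
A known lower bound $\nu_-$ is not needed. The proof of Theorem \ref{th:qv} shows that $\log V_n$ has slope at least $(2/d)\log n-C$ on $(0,\nu_+]$, with $C$ free of $\nu_-$. By Theorem \ref{th:V}, the minimizer of $|\log V_n|$ on this interval is therefore strongly consistent. Take $\nu_-$ to be the largest power of $2$ below half of it. Almost surely this is eventually one of two fixed valid choices, so strong consistency and the rate $O_P(\varepsilon_n)$ are retained.
\end{remark}

\section{The Mat\'ern likelihood using arbitrary sites in $\R^d$}\label{sec:ml}

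In this section, $X$ has mean zero and spectral density
\[
\sigma^2(\alpha^2+\|\omega\|^2)^{-\nu-d/2},\qquad\theta=(\sigma^2,\nu,\alpha)\in(0,\infty)\times J\times\mathcal A .
\]
Here $\mathcal A\subset(0,\infty)$ is a compact interval, possibly a single point. In this parametrization $\sigma^2$ is the usual microergodic parameter, up to a known function of $\nu$; cf.\ \cite{zhang}. Let $\Sigma(\theta)$ and $p_\theta$ be the covariance matrix and density of the observations, and let $\theta_0$ be the true parameter. Let $\hat\theta=(\hat\sigma^2,\hat\nu_{\rm ML},\hat\alpha)$ be any maximizer of the likelihood. One exists almost surely, since the likelihood profiled over $\sigma^2$ is continuous on $J\times\mathcal A$. Define
\[
\rho(\theta)=-\log\int\sqrt{p_\theta\,p_{\theta_0}} .
\]

\begin{theorem}\label{th:ml}
For all $d\ge1$, $n\ge n_0$ and $\theta_0$, any $n$ distinct sites in $D$ and all $t>0$,
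\[
P\{\rho(\hat\theta)\ge t\}\le Ce^{-ct},\qquad P\{\sqrt n\,|\hat\nu_{\rm ML}-\nu_0|\ge t\}\le Ce^{-ct^2}.
\]
In particular, $\hat\nu_{\rm ML}\to\nu_0$ almost surely along any sequence of designs.
\end{theorem}

\begin{remark}
Some designs allow a rate faster than $n^{-1/2}$, and the first bound adapts to them. With probability at least $1-Ce^{-ct}$, the error is at most $\sup\{|\nu-\nu_0|:\rho(\theta)\le t\}$. Conversely, suppose $\rho(\theta)\le t$. By Le Cam's inequality, every estimator errs by at least $|\nu-\nu_0|/2$ with probability at least $e^{-2t}/4$ under $\theta$ or under $\theta_0$. So the likelihood attains the two-point lower bound for each individual design, up to a constant factor in $t$.
\end{remark}

\subsection{The limit distribution}

Let $H=-\Sigma^{-1/2}(\partial_\nu\Sigma)\Sigma^{-1/2}$, evaluated at $\theta_0$, and put
\[
\bar\lambda_n=\frac1n\tr H,\qquad\cI_n=\frac12\|H-\bar\lambda_nI\|_F^2 .
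\]
Then $\cI_n$ is the efficient Fisher information for $\nu$ when $\sigma^2$ is unknown and $\alpha$ is known.

\begin{theorem}\label{th:clt}
For every design with $n\ge n_0$, $\cI_n\ge cn$. Suppose that $\nu_0$ is interior to $J$, that $d\le3$ or $\mathcal A=\{\alpha_0\}$, and that
\begin{equation}\label{eq:sep}
\log(1/q_n)=o(\cI_n^{1/2}).
\end{equation}
Then
\[
\Bigl(\cI_n^{1/2}(\hat\nu_{\rm ML}-\nu_0),\ \sqrt{n/2}\,\bigl\{\log(\hat\sigma^2/\sigma_0^2)-\bar\lambda_n(\hat\nu_{\rm ML}-\nu_0)\bigr\}\Bigr)\to N_2(0,I)
\]
in distribution. In particular, (\ref{eq:sep}) holds if $\log(1/q_n)=o(\sqrt n)$.
\end{theorem}

The proof also shows that the model with $\alpha=\alpha_0$ is locally asymptotically normal under this normalization. Hence the estimator is efficient in the H\'ajek--Le Cam sense, and for $d\le3$ nothing is lost by not knowing the range. For $d\ge4$ with unknown range, we prove the rate but not a limit distribution.

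\begin{remark}\label{re:sharp}
The separation condition is sharp for this approach. Let $\nu_0<1$. Take $n-1$ sites that are $c_0n^{-1/d}$-separated, and add one at distance $e^{-\sqrt n}$ from one of them. Then $\log(1/q_n)\asymp\cI_n^{1/2}\asymp\sqrt n$, and the standardized efficient score is not asymptotically normal. This is verified at the end of the Appendix.
\end{remark}

\section*{Appendix}

Write $s=\nu+d/2$, $s_\pm=\nu_\pm+d/2$, $L=\log w$ and $y_k=-2\log q_k$. Call a weight \emph{admissible} if it has the form $W=e^{-g(L)}$, where $g:\R\to\R$ is Lipschitz with $s_-\le g'\le s_+$. The main example is $w^{-s}$. For $\mu\ne0$, put
\[
\av f=\av f_{\mu,W}=\int f\,|\hat\mu|^2W\,d\omega\Big/\int|\hat\mu|^2W\,d\omega .
\]
Let $\cM_k$ be the space of signed measures on $\{x_1,\dots,x_k\}$. For a standard normal vector $Z$ and a symmetric matrix $E$, put $G(E)=Z'EZ-\tr E$. We use the standard Gaussian bound $\|G(E)\|_{\psi_1}\le C\|E\|_F$, where $\|Y\|_{\psi_1}$ is the least $a$ such that $e^{|Y|/a}$ has mean at most $2$.

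\begin{lemma}\label{la:freq}
Let $W$ be admissible, $0<q\le2\Delta$, $z=q^2w$ and $0\le\eta\le d/2+1$.
\begin{itemize}
\item[(a)] If the atoms of $\mu$ are $q$-separated, then $\av{z^{\nu_-/2}}\le C$.
\item[(b)] If $\mu$ is a filter supported in a ball of radius $q$, then $\av{z^{-\eta}}\le C$.
\item[(c)] There is an integer $N_0=N_0(d,\ell)$ such that, for each $k\le n$, the bound in (b) holds with $q=q_k$ on a subspace $\cU_k\subset\cM_n$ of codimension at most $N_0k$. This subspace does not depend on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $W$ so that $g(-2\log q)=0$. Then $1\le W\le z^{-s_+}$ where $z\le1$, and $z^{-s_+}\le W\le z^{-s_-}$ where $z\ge1$. Hence
\[
|\mu|_q^2:=\int|\hat\mu|^2(1+z)^{-\ell}\,d\omega\le\int|\hat\mu|^2W\,d\omega .
\]
By Plancherel's theorem, $|\mu(f)|\le C|\mu|_q\,[f]_q$, where $[f]_q^2=\sum_{j\le\ell}q^{2j}\|\nabla^jf\|_{L^2}^2$.

(a) Let $f$ be a sum of disjoint bumps of width $q$ with $f(x_i)=a_i$. This gives $|\mu|_q^2\ge cq^{-d}\sum a_i^2$. On the other hand,
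\[
\int_{z\ge1}z^{\nu_-/2}|\hat\mu|^2W\,d\omega\le Cq^{-d}\sum_{i,j}a_ia_jM_{\nu_-/2}\Bigl(\frac{x_i-x_j}q\Bigr)\le Cq^{-d}\sum a_i^2,
\]
because $M_{\nu_-/2}$ is bounded and decays exponentially. The region $z\le1$ contributes at most $1$ to the average.

(b), (c) For (c), take a smooth partition of unity $\psi_j(x)=\psi(x/q-j)$, $j\in\mathbb Z^d$, with $\psi$ compactly supported. Retain the functions whose supports meet the design; there are at most $C_dk$ of them. Let $\cU_k$ consist of the $\mu$ with $\mu(\psi_jP)=0$ for all retained $j$ and all $P\in\cP$. For (b), use a single cutoff $\psi_j$ of width comparable to $q$ that equals $1$ on the ball.

In both cases $\mu(f)=\mu\{\sum_j\psi_j(f-P_j)\}$ for any $P_j\in\cP$. By the Bramble--Hilbert lemma \cite[Chapter 4]{bs} and the bounded overlap of the supports, the $P_j$ can be chosen so that $[\sum_j\psi_j(f-P_j)]_q\le Cq^\ell\|\nabla^\ell f\|_{L^2}$. Taking the supremum over Schwartz functions $f$ gives
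\[
\int|\hat\mu|^2(q\|\omega\|)^{-2\ell}\,d\omega\le C|\mu|_q^2 .
\]
Finally, $Wz^{-\eta}\le W+(q\|\omega\|)^{-2\ell}$, since $s_++\eta\le\ell$. The constant obtained here does not involve $\nu_-$.
\end{proof}

Jensen's inequality now gives $\av L\le-2\log q+C$ in case (a), and $\av L\ge-2\log q-C$ in cases (b) and (c). In particular,
\begin{equation}\label{eq:bands}
\begin{aligned}
&\av L\le y_k+C,\quad\av{w^{-1}}\ge cq_k^2&&\text{on }\cM_k,\\
&\av{(y_k-L)_+}\le C,\quad\av L\ge y_k-C,\quad\av{w^{-1}}\le Cq_k^2&&\text{on }\cU_k .
\end{aligned}
\end{equation}

\begin{lemma}\label{la:rem}
Let $\nu\in J$, $\tau\le d/2$ and $\|R\|_{\mathcal C^{2\nu+\tau}}\le B$. If $\mu$ and $\mu^*$ have at most $N+1$ atoms each, then
\[
|(\mu\otimes\mu^*)(R)|\le CB\,M_{\nu+\tau/2}(\mu)^{1/2}M_{\nu+\tau/2}(\mu^*)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be an even Schwartz function whose Fourier transform equals $1$ near the closed unit ball, and put $\phi_j=2^{jd}\phi(2^j\cdot)$. Then $R_j=R_j*(\phi_j\otimes\phi_j)$, so the left-hand side is at most
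\[
B\sum_{j\ge0}2^{-j(2\nu+\tau)}\|\phi_j*\mu\|_{L^1}\|\phi_j*\mu^*\|_{L^1}.
\]
Let $\psi$ be a smooth bump with $\psi(0)=1$, and put $\chi=1-\prod_i\{1-\psi(\cdot-x_i)\}$, the product being over the atoms of $\mu$. If $\sup|f|\le1$, then $\chi\,(\phi*f)$ agrees with $\phi*f$ at the atoms and has $H^\ell$ norm at most $C$. Therefore $\|\phi*\mu\|_{L^1}^2\le C\int|\hat\mu|^2w^{-\ell}\,d\omega$. After rescaling,
\[
\|\phi_j*\mu\|_{L^1}^2\le C2^{-jd}\int|\hat\mu|^2(1+4^{-j}\|\omega\|^2)^{-\ell}\,d\omega .
\]
Since $2\ell\ge2s+\tau+2$, we have $\sum_j2^{-j(2s+\tau)}(1+4^{-j}\|\omega\|^2)^{-\ell}\le Cw^{-s-\tau/2}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{la:class}]
The $p$th derivatives of $G_\nu(\|x\|)$, and hence those of $r$, are $O(\|x\|^{2\nu-p})$. Put $a=p/(p+\tau_0)$, and consider the $p$th difference of $r$ at $x$ with a small step $h$. It is $O(\|h\|^{a(2\nu+\tau_0)})$ if $\|x\|\le\|h\|^a$, and $O(\|h\|^{p-a(p-2\nu)})$ otherwise. Both exponents equal $2\nu+\tau_0(p-2\nu)/(p+\tau_0)<p$. By the characterization of $\mathcal C^{2\nu+\tau}$ through differences \cite[Section 2.5.12]{tri}, $r$ is locally in this space on $U$.

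The Bessel series shows that $M_\nu(x)-c_\nu G_\nu(\|x\|)$ is locally in $\mathcal C^{2\nu+2}$ for some $c_\nu\ne0$. After multiplying the remainder by a cutoff, we obtain the required representation with the constant $\beta^*/c_\nu$ in place of $\sigma^2$. By Lemmas \ref{la:freq}(b) and \ref{la:rem}, $\operatorname{Var}\mu(X)/M_\nu(\mu)\to\beta^*/c_\nu$ along filters with $N+1$ atoms shrinking to a point. So this constant is positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{la:bessel}]
Let $B_i$ be the open ball with centre $x_i$ and radius $h_{k,i}$. We first show that each point $x$ lies in at most $C$ of these balls. Cover $\R^d$ by a bounded number of cones with apex $x$ and angular diameter less than $\pi/3$. Suppose one cone contains $N+1$ sites $x_i\ne x$ with $x\in B_i$, and let $x_j$ be the one farthest from $x$. The other $N$ are then within $\|x_j-x\|<h_{k,j}$ of $x_j$, which contradicts the definition of $h_{k,j}$.

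On the unit ball, subtract from $f$ its $L^2$ projection onto $\cP$. Extend the difference to $\R^d$ by an operator bounded on both $L^2$ and $H^\ell$ \cite[Chapter VI]{ems}. Transporting this construction to $B_i$, and using the Bramble--Hilbert lemma, gives linear maps $T_i$ such that $T_if-f$ agrees on $B_i$ with an element of $\cP$ and
\[
\|T_if\|_{L^2}\le C\|f\|_{L^2(B_i)},\qquad\|\nabla^\ell T_if\|_{L^2}\le C\|\nabla^\ell f\|_{L^2(B_i)} .
\]
By bounded overlap, $\sum_i\|T_if\|_{H^a}^2\le C\|f\|_{H^a}^2$ for $a=0$ and $a=\ell$. By interpolation, the same holds uniformly for $0\le a\le\ell$.

Normalize the $H^s$ norm so that its dual norm is $M_\nu(\cdot)^{1/2}$. For a Schwartz function $f$, the function $T_if$ is continuous, so $\mu_{k,i}(f)=\mu_{k,i}(T_if)$. Consequently,
\[
\Bigl|\sum_ib_i\frac{\mu_{k,i}(f)}{M_\nu(\mu_{k,i})^{1/2}}\Bigr|\le\sum_i|b_i|\,\|T_if\|_{H^s}\le C\|b\|\,\|f\|_{H^s},
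\]
and the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:V}]
Decreasing $\tau$ preserves Condition \ref{co:1}, so assume $\tau\le d/2$. Let $j=\lfloor k/(2N)\rfloor$, and assign each of the first $k$ sites to a nearest one among the first $j$. Each resulting group has diameter at most $2q_j$. Groups with at most $N$ members contain at most $k/2$ sites in total. Therefore
\begin{equation}\label{eq:radii}
h_{k,i}\le2q_{\lfloor k/(2N)\rfloor}\le Ck^{-1/d}\qquad\forall i\in S_k .
\end{equation}
The variables $\mu_{k,i}(X)/\{\sigma^2M_\nu(\mu_{k,i})\}^{1/2}$, $i\in S_k$, are centred Gaussian. Their covariance matrix is $E_1+E_2$, where $E_1$ comes from $M_\nu$ and $E_2$ from $R$. The matrix $E_1$ has unit diagonal, and $\|E_1\|_2\le C$ by Lemma \ref{la:bessel}. By Lemma \ref{la:freq}(b) and (\ref{eq:radii}), $M_{\nu+\tau/2}(\mu_{k,i})\le Ck^{-\tau/d}M_\nu(\mu_{k,i})$. So Lemma \ref{la:rem} bounds each entry of $E_2$ by $Ck^{-\tau/d}$.

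Thus $|\tr E_2|+\|E_1+E_2\|_F\le Ck\varepsilon_k$. Since $|S_k|\{V_k(\nu)/\sigma^2-1\}$ has the law of $G(E_1+E_2)+\tr E_2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qv}]
We have $-\partial_\nu\log M_\nu(\mu)=\av L_{\mu,w^{-s}}$. Hence the derivative of $\log V_k$ is a weighted average of the values of $\av L$ over its filters. Let $j=\lfloor n/(2N)\rfloor$. By (\ref{eq:radii}) and Lemma \ref{la:freq}(b), $(\log V_n)'\ge y_j-C$. The filters of $V_k$ belong to $\cM_k$, so $(\log V_k)'\le y_k+C$. By (\ref{eq:doubling}), for $\gamma_0$ small enough,
\[
F_n'\ge y_j-y_k-C\ge\frac2d\log\frac1{4N\gamma}-C\ge1\qquad\text{on }J,
\]
for every realization with $V_nV_k>0$. It follows that
\[
|\hat\nu-\nu|\le|F_n(\hat\nu)-F_n(\nu)|\le2|F_n(\nu)| .
\]
Theorem \ref{th:V} now gives the bound when $t\varepsilon_n$ is below a small constant. Otherwise the bound is trivial, because $J$ is bounded. The last assertion follows from the Borel--Cantelli lemma with $t=2\log n$.
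\end{proof}

For a weight $W$, let $\Sigma[W]$ be the matrix of the quadratic form $\int|\hat\mu|^2W\,d\omega$ on $\cM_n$. For a function $f$, put
\[
S_W[f]=\Sigma[W]^{-1/2}\,\Sigma[Wf]\,\Sigma[W]^{-1/2}.
\]
The map $S_W$ preserves order, and the eigenvalues of $S_W[f]$ are the min--max values of $\av f_{\mu,W}$. We shall also use the identity
\begin{equation}\label{eq:ratio}
\log\frac{M_{\nu+u}(\mu)}{M_\nu(\mu)}=-u\int_0^1\av L_{\mu,w^{-s-vu}}\,dv .
\end{equation}
If two centred Gaussian laws have covariance matrices $P$ and $Q$, and $\lambda$ is the vector of logarithms of the eigenvalues of $P^{-1}Q$, then minus the logarithm of their Hellinger affinity equals
\begin{equation}\label{eq:aff}
\frac12\sum_j\log\cosh(\lambda_j/2)\asymp\Psi(\lambda):=\sum_j\min(\lambda_j^2,|\lambda_j|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:lower}]
It suffices to find two fields in the class whose smoothness parameters differ by $u\asymp\varepsilon_n$ and whose laws at the sites are within total variation distance $1/2$. Take $\nu=\nu_-$.

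First let $\tau\ge d/2$, and compare $M_\nu$ with $e^{uy_n}M_{\nu+u}$. By (\ref{eq:bands}), (\ref{eq:ratio}) and the min--max principle, the relative log-eigenvalues are $-u\xi_j$, where $\xi_j$ is increasing and
\begin{equation}\label{eq:quasi}
-C\{1+\log(n/j)\}\le\xi_j\le C .
\end{equation}
Here we used $L\ge0$, $y_k\ge(2/d)\log k-C$ and $y_n\le(2/d)\log n+C$. Hence $\sum_j(u\xi_j)^2\le Cnu^2$. By (\ref{eq:aff}), $u=c_1n^{-1/2}$ works for small $c_1$.

Now let $\tau<d/2$. Put $q=c_0n^{-1/d}\le1$, $u=c_1q^\tau$ and $z=q^2w$. Let $f_0=w^{-s}=q^{2s}z^{-s}$ and $f_*=f_0z^{-u}$. Take a smooth radial $\psi$ with values in $[0,1]$, equal to $1$ for $\|x\|\le1/2$ and to $0$ for $\|x\|\ge1$. Define
\[
\Phi(x)=\int e^{i\omega'x}\{1-\psi(q\omega)\}(f_*-f_0)\,d\omega,\qquad
K_1(x)=M_\nu(x)+\psi(x/q)\{\Phi(x)-\Phi(0)\}.
\]
The function $K_1$ is radial and agrees with $M_\nu$ at $0$ and for $\|x\|\ge q$. So the two functions give the same matrix at the sites. The spectral density of $K_1$ is
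\[
f_1=f_*-\psi(q\omega)(f_*-f_0)-f_2,
\]
where $f_2$ is the spectral density of $\{1-\psi(x/q)\}\Phi(x)+\psi(x/q)\Phi(0)$.

In the variable $\zeta=q\omega$, the amplitude in the integral defining $\Phi$ is $q^{2s}\{1-\psi(\zeta)\}z^{-s}(z^{-u}-1)$, with $z=q^2+\|\zeta\|^2$. Its derivatives of order $j$ are bounded by $C_juq^{2s}(1+\|\zeta\|)^{-2s-j}\log(2+\|\zeta\|)$. Integration by parts shows that $q^{d-2s}\Phi(qx)$ is $O(u)$, and that all its Schwartz seminorms on $\|x\|\ge1/2$ are $O(u)$. Therefore $|f_2|\le C_juq^{2s}(1+z)^{-j}$ for every $j$, and so $|f_2|\le Cuz^{-\tau/2}f_*$.

On the support of $\psi(q\omega)$ we have $z\le2$, so $|f_*-f_0|=|1-z^u|f_*\le Cuz^{-\tau/2}f_*$ there. Altogether,
\[
|f_1-f_*|\le Cc_1w^{-\tau/2}f_* .
\]
For small $c_1$, $f_1$ is positive, so $K_1$ is a covariance function. Moreover, $K_1=q^{-2u}(M_{\nu+u}+R)$, where the spectral density of $R$ is bounded in modulus by $Cc_1w^{-s-u-\tau/2}$. Splitting it into dyadic shells gives $\|R\|_{\mathcal C^{2(\nu+u)+\tau}}\le Cc_1\le B$.
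\end{proof}

We turn to the likelihood. By rescaling, which changes $\Delta$ by a bounded factor, assume $\alpha_0=\sigma_0=1$. The statements of Theorems \ref{th:ml} and \ref{th:clt} are invariant under this change. From now on $s=\nu_0+d/2$ and $\Sigma_0=\Sigma(\theta_0)$. Put $m=\lfloor n/(2N_0)\rfloor$ and
\[
\tilde L=L-y_m,\qquad e_k=y_m-y_k,\qquad\Lambda^2=n+\sum_{k\le m}e_k^2,\qquad\Gamma^2=\sum_{k\le n}q_k^4 .
\]
Use the coordinates $u=\nu-\nu_0$, $\beta=\alpha^2-1$ and $\kappa=\log\sigma^2-uy_m$, in which
\[
\Sigma(\kappa,u,\beta)=\Sigma\bigl[w^{-s}e^{\kappa-u\tilde L}(1+\beta/w)^{-s-u}\bigr].
\]
Let $\tilde L_\pm\ge0$ be the positive and negative parts of $\tilde L$. We always have $w^{-1}\le1\le q_1^2$ and $\tilde L_-\le e_1$. On $\cU_k$, (\ref{eq:bands}) gives $\av{w^{-1}}\le Cq_k^2$ and, for $k\le m$, $\av{\tilde L_-}\le e_k+C$. By the min--max principle,
\begin{equation}\label{eq:HS}
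\|S_W[w^{-1}]\|_F\le C\Gamma,\qquad\|S_W[\tilde L_-]\|_F\le C\Lambda .
\end{equation}
This holds for admissible $W$, and hence for weights within a bounded factor of an admissible one.

For positive definite $P,Q$, let $\delta(P,Q)$ be the Euclidean norm of the vector of log-eigenvalues of $P^{-1}Q$. This is the congruence-invariant Riemannian distance with line element $\|P^{-1/2}\,dP\,P^{-1/2}\|_F$, and it satisfies $\delta(P,Q)\ge\|\log P-\log Q\|_F$; see \cite[Section 6.1]{bha}. We need two consequences and one elementary fact.
\begin{itemize}
\item[(M1)] The ordered log-eigenvalue vectors of $\Sigma_0^{-1}P$ and $\Sigma_0^{-1}Q$ differ by at most $\delta(P,Q)$ in Euclidean norm. This follows from the Hoffman--Wielandt inequality.
\item[(M2)] If $P_1\le P_2\le P_3$, then $\delta(P_1,P_3)^2\ge\delta(P_1,P_2)^2+\delta(P_2,P_3)^2$. Indeed, we may take $P_2=I$, and then $\log P_1\le0\le\log P_3$.
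\item[(M3)] If $-P\le E\le P$, then $\|E\|_F\le\|P\|_F$, because $\tr\{(P-E)(P+E)\}\ge0$.
\end{itemize}
The derivative in $\beta$ of the logarithm of the weight is bounded by $Cw^{-1}$. So (\ref{eq:HS}) and (M3) give
\begin{equation}\label{eq:lip}
\delta\{\Sigma(\kappa,u,\beta),\Sigma(\kappa^*,u,\beta^*)\}\le\sqrt n\,|\kappa-\kappa^*|+C\Gamma|\beta-\beta^*| .
\end{equation}

\begin{lemma}\label{la:pair}
Let $n\ge n_0$. Suppose $\xi\in\R^n$ satisfies $\xi_k\le C-e_k$ for $k\le m$ and $\xi_j\ge-C$ for $j>n/2$. For real $\kappa,u$, put $\lambda_j=\kappa-u\xi_j$. Then
\[
\Psi(\lambda)\ge cn\min(u^2,|u|),\qquad|u|\Lambda+\sqrt n\,|\kappa|+|u|\,\|\xi\|\le C\|\lambda\| .
\]
\end{lemma}

\begin{proof}
For $k\le m$ we have $|\lambda_k|+|\lambda_{n+1-k}|\ge|u|(e_k-C)$. By (\ref{eq:doubling}), $e_k\ge(2/d)\log(m/k)-2\log3$, so $e_k-C\ge1$ for at least $cn$ indices. This proves the first inequality and also $\sqrt n\,|u|\le C\|\lambda\|$. Summing squares over all $k\le m$ then gives $|u|\Lambda\le C\|\lambda\|$.

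On one of the index sets $\{j\le m\}$ and $\{j>n/2\}$, we have $\operatorname{sign}(\kappa)u\xi_j\le C|u|$, and therefore $|\lambda_j|\ge|\kappa|-C|u|$. This bounds $\sqrt n\,|\kappa|$. The bound on $|u|\,\|\xi\|$ follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{la:ident}
If $n\ge n_0$, $t\ge1$ and $\rho(\kappa,u,\beta)\le t$, then
\[
\beta^2\Gamma^2+nu^2+|u|\Lambda+\sqrt n\,|\kappa|+\delta\{\Sigma_0,\Sigma(0,u,0)\}\le Ct .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the log-eigenvalue vector of $\Sigma_0^{-1}\Sigma(\kappa,u,\beta)$, so that $\Psi(\lambda)\le Ct$. By (\ref{eq:ratio}), the logarithm of the corresponding ratio of quadratic forms is
\[
\Phi(\mu)=\kappa-u\,\xi(\mu)-\beta\,\eta(\mu),\qquad\xi(\mu)=\int_0^1\av{\tilde L}_{\mu,w^{-s-vu}}\,dv,\quad\eta(\mu)\asymp\av{w^{-1}}_{\mu,w^{-s-u}} .
\]

We first bound $\beta$. Call $k$ \emph{regular} if $jq_j^2\le kq_k^2$ for all $j\le k$. Let $k$ be regular and $2N_0\le j\le k$. The space $\mathcal B_j=\cM_j\cap\cU_{\lfloor j/(2N_0)\rfloor}$ has dimension at least $j/2$. By (\ref{eq:doubling}), (\ref{eq:bands}) and regularity, every nonzero $\mu\in\mathcal B_j$ satisfies
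\[
\frac2d\log\frac kj-C\le y_k-y_m-\xi(\mu)\le\log\frac kj+C,\qquad c\Bigl(\frac kj\Bigr)^{2/d}\le\frac{\eta(\mu)}{q_k^2}\le C\frac kj .
\]
Let $1<Q_1<Q_2$ be constants and suppose $k\ge4N_0Q_2$. Take any nonzero $\mu_0\in\mathcal B_k$, $\mu_1\in\mathcal B_{\lfloor k/Q_1\rfloor}$ and $\mu_2\in\mathcal B_{\lfloor k/Q_2\rfloor}$, and put $\Phi^*=\max_i|\Phi(\mu_i)|$. Fix $Q_1$ so large that $\xi(\mu_0)-\xi(\mu_1)\ge1$. Comparing $\mu_0$ with $\mu_1$, and then with $\mu_2$, gives
\[
|u|\le2\Phi^*+CQ_1|\beta|q_k^2,\qquad(cQ_2^{2/d}-C)|\beta|q_k^2\le2\Phi^*+(\log Q_2+C)|u| .
\]
For $Q_2$ large enough, these inequalities imply $|\beta|q_k^2\le C\Phi^*$.

Since the $\mu_i$ were arbitrary, $|\Phi|\ge c|\beta|q_k^2$ throughout one of the three spaces. If $\beta\ne0$, the sign of $\Phi$ is constant there by continuity. By the min--max principle, at least $ck$ entries of $\lambda$ have modulus at least $c|\beta|q_k^2$. Let $a_1\ge a_2\ge\cdots$ be the numbers $\min(\lambda_i^2,1)$ in decreasing order. As $|\beta|q_k^2\le C$, we obtain
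\[
k^2\beta^2q_k^4\le C\Bigl(1+\sum_{i\le k}ia_i\Bigr).
\]
This also holds trivially for $k<4N_0Q_2$, so it holds for all regular $k$. It then holds for every $k$, since an index $j\le k$ maximizing $jq_j^2$ is regular. Dividing by $k^2$ and summing yields $\beta^2\Gamma^2\le C(1+\sum a_i)\le Ct$.

Next, let $\lambda^\circ$ be the log-eigenvalue vector of $\Sigma_0^{-1}\Sigma(\kappa,u,0)$. By (\ref{eq:lip}) and (M1), $\|\lambda^\circ-\lambda\|^2\le Ct$. Hence $\Psi(\lambda^\circ)\le Ct$, and consequently $\|\lambda^\circ\|\le Ct$. If $u=0$, this finishes the proof. Otherwise the entries of $\lambda^\circ$ are $\kappa-u\xi_j$, where $\xi_1\le\dots\le\xi_n$ are the min--max values of $\xi(\mu)$. Applying (\ref{eq:bands}) on $\cM_k$ and on $\cU_m$ shows that they satisfy the hypotheses of Lemma \ref{la:pair}. That lemma gives the remaining bounds, since $u$ is bounded and $\delta\{\Sigma_0,\Sigma(0,u,0)\}=|u|\,\|\xi\|$.
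\end{proof}

\begin{lemma}\label{la:entropy}
Let $n\ge n_0$, $t\ge1$ and $0<\epsilon\le1$. The set $\{\Sigma(\theta):\rho(\theta)\le t\}$ can be covered by $(Ct/\epsilon)^5$ sets of $\delta$-diameter at most $\epsilon$. Moreover, if $\rho(\kappa,u,\beta)\le t$, then $\delta\{\Sigma_0,\Sigma(0,v,0)\}\le Ct$ for all $v$ between $0$ and $u$.
\end{lemma}

\begin{proof}
Suppose $\rho(\kappa,u,\beta)\le t$. For $a,b$ between $0$ and $u$, put
\[
\Sigma_{a,b}=\Sigma\bigl[w^{-s}\exp(-a\tilde L_++b\tilde L_-)\bigr].
\]
These weights are admissible, and $\Sigma_{v,v}=\Sigma(0,v,0)$. By (\ref{eq:HS}), $\delta(\Sigma_{a,b},\Sigma_{a,b^*})\le C\Lambda|b-b^*|$. Lemma \ref{la:ident} therefore gives
\[
\delta(\Sigma_{0,b},\Sigma_{u,b})\le\delta(\Sigma_{0,0},\Sigma_{u,u})+C\Lambda|u|\le Ct .
\]
For fixed $b$, the curve $a\mapsto\Sigma_{a,b}$ is monotone in the matrix order. By (M2), it stays within $Ct$ of $\Sigma_{0,b}$, which proves the second assertion.

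Also by (M2), this curve can make at most $(Ct/\epsilon)^2$ successive steps of size $\epsilon$. A grid of $Ct/\epsilon$ values suffices for $b$. Hence $\{\Sigma_{v,v}\}$, for $v$ between $0$ and $u$, is covered by $(Ct/\epsilon)^3$ sets of diameter $\epsilon/2$. Apply this to the largest and smallest $u$ in the compact set $\{\rho\le t\}$. By (\ref{eq:lip}) and Lemma \ref{la:ident}, each of $\kappa$ and $\beta$ contributes a further factor of at most $Ct/\epsilon$.
\end{proof}

We use the following case of the chaining inequality \cite[Theorem 2.2.4]{vw}. Let $\mathcal E$ be a set of symmetric matrices with Frobenius norms at most $\epsilon\le1$. Suppose its covering numbers in that norm are at most $(C_*/\eta)^p$ at each radius $\eta\le\epsilon$, where $C_*\ge1$. Then
\begin{equation}\label{eq:chain}
\Bigl\|\sup_{E\in\mathcal E}|G(E)|\Bigr\|_{\psi_1}\le C_p\,\epsilon\log(2C_*/\epsilon).
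\end{equation}
Also, the log-likelihood ratio of $N(0,P)$ to $N(0,I)$, evaluated at $Z$, is
\begin{equation}\label{eq:lr}
\mathcal L(P)=-\tfrac12G(P^{-1}-I)-\mathcal K(P),\qquad\mathcal K(P)=\tfrac12(\tr P^{-1}-n+\log\det P)\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:ml}]
Fix an integer $j\ge2$. By Lemma \ref{la:entropy}, the shell $\{j-1\le\rho\le j\}$ splits into at most $C(j^2/c_1)^5$ pieces of $\delta$-diameter at most $c_1/j$. Consider one piece, choose $\theta_1$ in it, and let $Y$ be the supremum of $p_\theta/p_{\theta_1}$ over the piece.

After a congruence we may take $\Sigma(\theta_1)=I$. On the piece we then have $\|P^{-1}-Q^{-1}\|_F\le C\delta(P,Q)$. By (\ref{eq:chain}), (\ref{eq:lr}) and Lemma \ref{la:entropy}, under $\theta_1$,
\[
\|\log Y\|_{\psi_1}\le C(c_1/j)\log(Cj^2/c_1).
\]
Fix $c_1$ so that this is at most $2/3$ for all $j$. Then $E_{\theta_1}Y^{3/2}\le2$.

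If $\hat\theta$ belongs to the piece, then $Yp_{\theta_1}/p_{\theta_0}\ge1$. By the Markov and Cauchy--Schwarz inequalities, this has probability at most
\[
E_{\theta_0}(Yp_{\theta_1}/p_{\theta_0})^{3/4}\le\bigl\{E_{\theta_0}(p_{\theta_1}/p_{\theta_0})^{1/2}\bigr\}^{1/2}\bigl(E_{\theta_1}Y^{3/2}\bigr)^{1/2}\le\sqrt2\,e^{-(j-1)/2}.
\]
Summing over pieces and shells proves the first bound. The second follows because Lemma \ref{la:ident} gives $n(\nu-\nu_0)^2\le C\max\{\rho(\theta),1\}$. The Borel--Cantelli lemma gives strong consistency.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Write $S=S_{w^{-s}}$, $A=S[\tilde L]=H-y_mI$ and $\bar A=H-\bar\lambda_nI$. By (\ref{eq:bands}), the eigenvalues of $A$ satisfy the hypotheses of Lemma \ref{la:pair}. Taking $u=1$ and $\kappa=\tr A/n$ there gives
\begin{equation}\label{eq:info}
\sqrt n\le\Lambda\le C\cI_n^{1/2},\qquad\|A\|_F\le C\cI_n^{1/2}.
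\end{equation}
This proves the first assertion. Since $|\tilde L|=\tilde L+2\tilde L_-$, (\ref{eq:HS}) also gives $\|S[|\tilde L|]\|_F\le C\cI_n^{1/2}$.

Put $T_n=1+|\log q_n|$ and $\zeta=(L-y_n)_+$. Then $|\tilde L|\le CT_n+\zeta$, and Lemma \ref{la:freq}(a) gives $S[e^{\nu_-\zeta/2}]\le CI$. Hence $\|A\|_2\le CT_n=o(\cI_n^{1/2})$.

Fix $b>0$ and consider the parameters with $\sqrt n\,|\kappa|\le b$, $\cI_n^{1/2}|u|\le b$ and any admitted $\beta$. Until further notice, all estimates are uniform over this set, and constants may depend on $b$. Let
\[
g=(1+\beta/w)^{-1},\quad x=\kappa-u\tilde L,\quad P=S[e^xg^{s+u}],\quad P_\beta=S[g^s],\quad E=S[x]=\kappa I-uA .
\]
Thus $P$ is the covariance matrix after whitening by $\Sigma_0$. Note that $\|E\|_F=O(1)$ and $\|E\|_2=o(1)$. The eigenvalues of $P_\beta$ lie in $[c,C]$. Either $\beta=0$, or $d\le3$ and $\Gamma\le C$. Since $|g^s-1|\le C|\beta|w^{-1}$, the $j$th singular value of $P_\beta-I$ is at most $C|\beta|j^{-2/d}$ by (\ref{eq:doubling}) and (\ref{eq:bands}). In particular, $\|P_\beta-I\|_F=O(1)$.

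We claim that
\begin{equation}\label{eq:expand}
\|P-P_\beta-E\|_F=o(1).
\end{equation}
Indeed,
\[
|e^xg^{s+u}-g^s-x|\le Ce^{|x|}\{x^2+|\beta|w^{-1}(|x|+|u|)\}.
\]
Where $\zeta\le T_n$, we have $|x|+|u|=o(1)$, and the right-hand side is at most $o(1)(|\kappa|+|u\tilde L|+|\beta|w^{-1})$. Where $\zeta>T_n$, we have $|x|+|u|\le Cn^{-1/2}\zeta$ and $w^{-1}\le q_n^2$, so it is at most $C(n^{-1}+n^{-1/2}q_n^2)e^{\nu_-\zeta/2}$ for large $n$. Applying $S$ and (M3) proves (\ref{eq:expand}).

Let $F=P-P_\beta$ and $P^{(v)}=P_\beta+vF$ for $0\le v\le1$. Then $\|F\|_2=o(1)$, and the inverses of the $P^{(v)}$ are within $O(1)$ of $I$ in Frobenius norm. It follows that
\[
P^{-1}-P_\beta^{-1}+E=-P_\beta^{-1}FP^{-1}+E
\]
has Frobenius norm $o(1)$. Both $P$ and $P_\beta$ correspond to parameters with $\rho\le C$, and $E$ ranges over a bounded subset of a plane. By Lemma \ref{la:entropy}, the matrices in the last display therefore have covering numbers at most $(C/\eta)^{12}$. So (\ref{eq:chain}) gives $G(P^{-1}-P_\beta^{-1})=-G(E)+o_P(1)$ uniformly.

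Next,
\[
\mathcal K(P)-\mathcal K(P_\beta)=\frac12\int_0^1\tr\bigl\{(P^{(v)})^{-1}(P_\beta-I+vF)(P^{(v)})^{-1}F\bigr\}\,dv .
\]
The term containing $vF$ contributes $\|E\|_F^2/4+o(1)$. The other term vanishes if $\beta=0$. If $d\le3$, von Neumann's trace inequality bounds it, for every $k$, by $Ck\|F\|_2+C(\sum_{j>k}j^{-4/d})^{1/2}$, so it is $o(1)$. Put
\[
\kappa'=\kappa-u\tr A/n=\log\sigma^2-u\bar\lambda_n,
\]
so that $E=\kappa'I-u\bar A$ with $\tr\bar A=0$. From (\ref{eq:lr}) we obtain, uniformly,
\begin{equation}\label{eq:lan}
\mathcal L(P)=\mathcal L(P_\beta)+\frac{\kappa'}2G(I)-\frac{n\kappa'^2}4-\frac u2G(\bar A)-\frac{\cI_nu^2}2+o_P(1).
\end{equation}
The variables $G(I)/\sqrt{2n}$ and $G(\bar A)/(2\cI_n^{1/2})$ are uncorrelated with unit variance. Their matrices have spectral norms tending to zero, so the pair converges to $N_2(0,I)$ by Lindeberg's theorem. At $\beta=0$, (\ref{eq:lan}) is local asymptotic normality.

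It remains to localize $\hat\theta$; constants no longer depend on $b$. By Theorem \ref{th:ml}, $\rho(\hat\theta)\le t$ with probability close to $1$ for a large fixed $t$. On this event, Lemmas \ref{la:ident} and \ref{la:entropy} give $\sqrt n\,|\hat\kappa|\le Ct$ and $\delta\{\Sigma_0,\Sigma(0,v,0)\}\le Ct$ for all $v$ between $0$ and $\hat u$. By (\ref{eq:expand}), at $v=\pm b\cI_n^{-1/2}$ this distance equals $|v|\,\|A\|_F+o(1)\ge\sqrt2\,b+o(1)$. Choosing $b>Ct$ shows that $\cI_n^{1/2}|\hat u|\le b$ for large $n$.

The quadratic in (\ref{eq:lan}) is maximized at $\kappa'_*=G(I)/n$ and $u_*=-G(\bar A)/(2\cI_n)$. By (\ref{eq:info}), and since $\nu_0$ is interior, this point also lies in the local parameter set with probability close to $1$ when $b$ is large. Compare the likelihood at $\hat\theta$ with its value at $(\kappa'_*,u_*,\hat\beta)$. The term $\mathcal L(P_{\hat\beta})$ cancels, leaving
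\[
n(\hat\kappa'-\kappa'_*)^2/4+\cI_n(\hat u-u_*)^2/2\le o_P(1).
\]
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Remark \ref{re:sharp}]
One site of the close pair comes last in the ordering, so $q_{n-1}\ge cn^{-1/d}$. As in (\ref{eq:quasi}), the $n-1$ smallest eigenvalues of $H$ are $(2/d)\log n+O\{1+\log(n/j)\}$, $j=1,\dots,n-1$. The largest is at most $2\sqrt n+C$ by (\ref{eq:bands}).

Let $\mu$ be the difference of the point masses at the close pair. Uniformly for $\nu$ near $\nu_0<1$, we have $\log M_\nu(\mu)=-2\nu\sqrt n+O(1)$. By convexity in $\nu$, $\av L_{\mu,w^{-s}}=2\sqrt n+O(1)$. So $\bar A$ has one eigenvalue asymptotic to $2\sqrt n$, while the others are $O(\log n)$ with sum of squares $O(n)$.

Thus $\cI_n\asymp n$ and $\tr\bar A^3\sim8n^{3/2}$. The standardized score $-G(\bar A)/(2\cI_n^{1/2})$ therefore has bounded moments of every order and a third moment bounded away from zero. It cannot be asymptotically normal.
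\end{proof}

\end{document}
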